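\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\minval}[2]{\mathrm{MINVAL}_{#1}\,#2}
\newcommand{\maxval}[2]{\mathrm{MAXVAL}_{#1}\,#2}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\sarc}{\stackrel{>}{\to}}
\newcommand{\narc}{\stackrel{\ge}{\to}}
\newcommand{\xx}{\mathtt{x}}
\newcommand{\yy}{\mathtt{y}}
\newcommand{\zz}{\mathtt{z}}

\title{Ranking Functions for Size-Change Termination:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Size-change termination (SCT) proves that a program halts by following
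inequalities between the old and new values of its variables. Ben-Amram and
Lee showed that when the size-change graphs are fan-out free, or fan-in free,
such a proof can be turned into a \emph{global ranking function}: the minimum,
respectively maximum, of at most $n!$ lexicographically ordered vectors, where
$n$ is the number of variables.

We give a short, self-contained proof of this theorem, including its bounds.
The ranking function is defined by one recursion over sets of variables. Two
short lemmas and an induction show that it decreases. The recursion is also a
compact form of the function: it has $O(n2^n)$ terms per program point, and is
constructed in time $2^n$ times a polynomial in the size of the input.
\end{abstract}

\section{Introduction}

The Size-Change Termination method of Lee, Jones and Ben-Amram~\cite{LJB}
represents each step of a program by a \emph{size-change graph}, which records
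which new values are bounded by which old ones. Termination is concluded if
every infinite sequence of steps would force an infinite descent in a
well-ordered domain.

A \emph{global ranking function} is a different kind of evidence. It maps
states into a well-ordered set and drops at every step, so it can be checked
one step at a time. Lee~\cite{Lee} proved that such a function can be extracted
from every SCT proof, with an expression of up to triply exponential size.
Ben-Amram and Lee~\cite{BL09} then obtained singly exponential expressions of a
particularly plain form for two classes of instances, the \emph{fan-out free}
and the \emph{fan-in free} ones. Their theorem is the subject of this paper.
Fan-in free graphs are common in program analysis~\cite{BL07}, and they also
suffice to describe the traces in a sequent calculus for cyclic
proofs~\cite{BdLO}.

Here is an example, over the natural numbers; \texttt{?} is an arbitrary value.
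\begin{verbatim}
    while (x,y > 0)
       do either (x,y) := (?, min(x,y)-1)
              or (x,y) := (min(x-1,y), ?)
\end{verbatim}
The quantity $\min(\xx,\yy)$ never grows. It stays the same only when the
minimum passes from $\yy$ to $\xx$, and it cannot pass back without decreasing.
Hence $\min(\tup{\xx,0},\tup{\yy,1})$ is a ranking function. The constant after
a variable says how many more irreversible moves its value can make while
remaining unchanged. We shall see that the general theorem follows by asking
the same question about \emph{sets} of variables.

\paragraph{Contributions of this work.}
We reprove the theorem of~\cite{BL09} for both classes, with all of its
conclusions: the form of the function, the range of its constants, the bound
$n!$ on the number of vectors, and effective constructibility. The proof relies
on no earlier result about SCT. It uses no multiset orders, no auxiliary
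instance whose variables are vectors, and no splitting of program points
according to the order of the values. The bound $n!$ is immediate, since each
of our vectors is determined by the order in which it lists the variables.

Two improvements come with the proof. The function is obtained as a system of
$2^n$ short equations per program point, constructible in time
$2^n$ times a polynomial. In the fan-in free case, the bound on the constants
drops by a factor of~$n$.

\paragraph{Structure of this paper.}
Section~\ref{sec-def} fixes the terminology. Section~\ref{sec-prev} states the
theorem, describes the known proofs and identifies the ideas taken from them.
The new proof is in Section~\ref{sec-fof} for fan-out free graphs and in
Section~\ref{sec-fif} for fan-in free graphs. Section~\ref{sec-concl} lists
some remaining questions.

\section{Definitions}\label{sec-def}

Apart from the labels on arcs, the notation is that of~\cite{BL09}.

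\subsection{Program representation}

Data values are drawn from a well-ordered set $\Val$.

\begin{defi}
A \emph{control-flow graph} (CFG) is a finite directed multigraph on a set $F$
of $m$ \emph{flow-points}. Each $f\in F$ has a set $\Var(f)$ of $n\ge1$
\emph{variables}. A \emph{state} is a pair $(f,\sigma)$ with
$\sigma:\Var(f)\to\Val$.
\end{defi}

\begin{defi}
A \emph{size-change graph} $G:f\to g$ is a bipartite graph whose arcs lead from
a copy of $\Var(f)$ to a copy of $\Var(g)$. Each arc is either \emph{strict},
$x\sarc y$, or \emph{non-strict}, $x\narc y$. We write
$G\models(f,\sigma)\mapsto(g,\sigma')$ if $\sigma(x)>\sigma'(y)$ for each arc
$x\sarc y$ of $G$, and $\sigma(x)\ge\sigma'(y)$ for each arc $x\narc y$ of $G$.

An \emph{SCT instance} $\G$ is a CFG in which each arc from $f$ to $g$ carries
a size-change graph $G:f\to g$. The number of these arcs is $|\G|$. The
instance is \emph{strongly connected} if its CFG is.
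\end{defi}

\subsection{The SCT condition}

\begin{defi}
A \emph{multipath} is the sequence $G_1G_2\dots$ of size-change graphs along a
walk in the CFG. We draw it in layers, gluing the target side of each graph to
the source side of the next. A \emph{thread} is a directed path in this
drawing; it may begin in any layer. It is \emph{infinitely descending} if it
has infinitely many strict arcs. An instance \emph{satisfies SCT} if each of
its infinite multipaths has an infinitely descending thread.
\end{defi}

\subsection{Ranking functions}

\begin{defi}
A \emph{ranking function} for $\G$ assigns to each state $(f,\sigma)$ an
element $\rho_f(\sigma)$ of a well-ordered set, so that
$\rho_f(\sigma)>\rho_g(\sigma')$ whenever $G\in\G$ and
$G\models(f,\sigma)\mapsto(g,\sigma')$.
\end{defi}

\begin{defi}[Vectors]
The set $\widetilde V_f^B$ consists of the tuples
$\tup{x_1,c_1,\dots,x_n,c_n}$ in which $x_1,\dots,x_n$ is a listing of
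$\Var(f)$ and $c_1,\dots,c_n\in\{0,\dots,B\}$. The \emph{value} of this vector
under $\sigma$ is $\tup{\sigma(x_1),c_1,\dots,\sigma(x_n),c_n}$. For non-empty
$S\subseteq\widetilde V_f^B$, the least and greatest values of its vectors are
$\minval{\sigma}{S}$ and $\maxval{\sigma}{S}$.
\end{defi}

Tuples are always compared lexicographically; for a fixed length, this is a
well-order. Concatenation of tuples is written with a dot.

\subsection{Subclasses of SCT}

An instance is \emph{fan-out free} if, in each of its size-change graphs, at
most one arc leaves any source variable. It is \emph{fan-in free} if at most
one arc enters any target variable.

\section{Some Previous Results}\label{sec-prev}

The results in this section are recalled for comparison and credit. None is
used in our proofs.

\subsection{The theorem of Ben-Amram and Lee}

\begin{thm}[{\cite[Theorems 4.11, 4.17, 5.4 and Corollary 5.5]{BL09}}]
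\label{thm-BL}
Let $\G$ be a strongly connected instance that satisfies SCT.
\begin{enumerate}
\item If $\G$ is fan-out free and $B=m2^n$, one can effectively construct sets
$S_f\subseteq\widetilde V_f^B$, with $|S_f|\le n!$, such that
$\rho_f(\sigma)=\minval{\sigma}{S_f}$ is a ranking function for $\G$.
\item If $\G$ is fan-in free, the same holds with $B=mn2^n$ and
$\rho_f(\sigma)=\maxval{\sigma}{S_f}$.
\end{enumerate}
\end{thm}

For a CFG that is not strongly connected, one more constant is placed in front
of the vectors~\cite[\S4.4]{BL09}. Theorems 4.11 and 5.4 of~\cite{BL09} allow a
set of variables in each odd position. The form above, in which these sets are
singletons, implies that version.

The original proof works with set-valued vectors, compared by multiset orders.
A successor operation, defined by three cases, makes these vectors the
variables of a new instance with only strict arcs. A case analysis with a
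pigeonhole argument shows that the new instance satisfies SCT, and a result
of~\cite{BL07} then gives a ranking function. Two further lemmas remove
redundant vectors and eliminate the multisets. The fan-in free case is reduced
to the other by transposition, for which the multiset order is modified and the
order of the constants is reversed.

\subsection{Other constructions}

Ben-Amram~\cite{BA10} later gave a singly exponential construction for all SCT
instances, and for the larger class of monotonicity constraint systems. It
first \emph{elaborates} the instance, splitting each flow-point into one copy
for each ordering of the variables, ties included. It then repeatedly finds a
variable at each flow-point whose value does not increase, \emph{freezes} it,
and continues in the strongly connected components of what remains. This result
is more general than Theorem~\ref{thm-BL}, and its proof requires a structure
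theory of elaborated systems. Its output also has a different form: a case
distinction on the order of the values, with up to $2^{O(n\log n)}$ cases per
flow-point.

Fogarty and Vardi~\cite{FV} and Berardi, de'Liguoro and
Osorio-Valencia~\cite{BdLO} exploit fan-in freedom in testing the SCT
condition. Grotenhuis and Otten~\cite{GO} translate general size-change
arguments into proofs by well-founded induction, through annotation and
unfolding.

\subsection{Ideas that we reuse}

Our sets of safe variables are \emph{thread preservers} in the sense
of~\cite{BL07}. Their existence is a variant of the result of~\cite[\S6]{BL07}
quoted as Lemma~3.4 in~\cite{BL09}. We prove it directly, by choosing a map of
smallest image, a standard device for finite transformation semigroups.
Alternating a component number with a non-increasing variable, and then setting
that variable aside, is the scheme of~\cite[\S6]{BA10}. Pairs of a flow-point
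and a set of variables occur as the labels in the pigeonhole argument
of~\cite[Theorem~4.10]{BL09}.

What we add is the observation that these pairs can carry the whole
construction. Both the next constant in a vector and the choices for its next
variable need only depend on the flow-point and on the \emph{set} of variables
already listed.

\section{Fan-out Free SCT}\label{sec-fof}

In this section $\G$ is fan-out free and satisfies SCT. Strong connectivity is
assumed only where stated. The plan is as follows.
\begin{itemize}
\item Form a graph that shows how a set of variables can pass on its values
unchanged. Heights in this graph are the constants of the ranking function.
\item At each node, find the variables outside the set that cannot be lost
along a closed walk.
\item Minimize over these variables, adding the chosen one to the set and
repeating.
\end{itemize}

\subsection{The basic construction}\label{sec-basic}

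\begin{defi}[Subset graph]\label{def-D}
The nodes of the directed multigraph $\D$ are the pairs $(f,X)$ with $f\in F$
and $X\subseteq\Var(f)$. For each $G:f\to g$ in $\G$, there is an edge
$(f,X)\to(g,Y)$ labeled $G$ whenever some set of \emph{non-strict} arcs of $G$
forms a bijection from $X$ onto $Y$. We call these arcs the \emph{matching} of
the edge. In particular, $G$ labels an edge $(f,\emptyset)\to(g,\emptyset)$.

An edge is \emph{cyclic} if it lies on a closed walk, and \emph{transient}
otherwise. The \emph{height} $h(u)$ of a node $u$ is the largest number of
transient edges on a walk starting at $u$.
\end{defi}

A transient edge takes a walk into a strongly connected component that it has
not visited before. As $\D$ has $m2^n$ nodes, $0\le h(u)<m2^n$. For an edge
$u\to v$, the definition gives $h(u)>h(v)$ if the edge is transient, and
$h(u)=h(v)$ if it is cyclic.

\begin{defi}[Safe variables]\label{def-safe}
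For an edge $e:(f,X)\to(g,Y)$ labeled $G$, let $\varphi_e$ be the partial
function from $\Var(f)\setminus X$ to $\Var(g)\setminus Y$ given by the arcs of
$G$ between these two sets, strict or not. It is single-valued because $G$ is
fan-out free. For a finite walk $w$, the partial function $\varphi_w$ applies
the functions of its edges in turn. The empty walk at $(f,X)$ counts as closed,
and its function is the identity on $\Var(f)\setminus X$.

A variable $x\in\Var(f)\setminus X$ is \emph{safe} at $u=(f,X)$ if
$\varphi_w(x)$ is defined for every closed walk $w$ at $u$. The set of these
variables is $A(u)$.
\end{defi}

The first lemma is the only place where the SCT condition is used.

\begin{lem}\label{lem-exist}
Let $u=(f,X)$. If $X=\Var(f)$, then no cyclic edge leaves $u$. Otherwise,
$A(u)\ne\emptyset$.
\end{lem}

\begin{proof}
We first show that $\varphi_w$ has a non-empty image for every non-empty closed
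walk $w$ at $u$. Repeat $w$ forever. The labels form an infinite multipath,
which has an infinitely descending thread. Each layer corresponds to a node
$(g,Y)$ of the walk; mark the variables of $Y$ in that layer. By fan-out
freedom, the only arc leaving a marked variable is its matching arc, which is
non-strict and ends at a marked variable. A thread that meets a marked variable
therefore has no further strict arcs. So our thread avoids the marked
variables. It crosses a whole copy of $w$, and $\varphi_w$ is defined at the
variable where this crossing begins.

If $X=\Var(f)$, then $\varphi_w$ is defined nowhere. Hence there is no
non-empty closed walk at $u$, which is the first claim.

Otherwise, the function of the empty walk has a non-empty image too. Among all
closed walks at $u$, choose $w$ so that the image $I$ of $\varphi_w$ has the
fewest elements. For any closed walk $w'$ at $u$, the image of $\varphi_{ww'}$
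is $\varphi_{w'}(I)$. It has at least $|I|$ elements, so $\varphi_{w'}$ is
defined on all of $I$. Thus $\emptyset\ne I\subseteq A(u)$.
\end{proof}

\begin{lem}\label{lem-preserve}
If $e:u\to v$ is a cyclic edge and $x\in A(u)$, then $\varphi_e(x)$ is defined
and belongs to $A(v)$.
\end{lem}

\begin{proof}
Let $p$ be a walk from $v$ back to $u$. For every closed walk $w$ at $v$, the
walk $ewp$ is closed at $u$. So $\varphi_{ewp}(x)$ is defined, and hence so are
$\varphi_e(x)$ and $\varphi_w(\varphi_e(x))$.
\end{proof}

We can now write down the ranking function. For $u=(f,X)$ and
$x\in\Var(f)\setminus X$, let $u+x$ denote the node $(f,X\cup\{x\})$.

\begin{defi}\label{def-r}
For $u=(f,X)$ and $\sigma:\Var(f)\to\Val$, let $r_u(\sigma)=\tup{h(u)}$ if
$X=\Var(f)$, and otherwise let
\begin{equation}\label{eq-r}
r_u(\sigma)\;=\;\min_{x\in A(u)}\ \tup{h(u),\sigma(x)}\cdot r_{u+x}(\sigma).
\end{equation}
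\end{defi}

The minimum is over a non-empty set, by Lemma~\ref{lem-exist}. The tuple
$r_u(\sigma)$ begins with $h(u)$ and has length $2(n-|X|)+1$. This length is
the same at both ends of an edge.

\begin{thm}\label{thm-descent}
Let $e$ be an edge from $u=(f,X)$ to $v=(g,Y)$, labeled $G$. If
$G\models(f,\sigma)\mapsto(g,\sigma')$, then $r_u(\sigma)>r_v(\sigma')$.
\end{thm}

\begin{proof}
We use induction on $n-|X|$. If $e$ is transient, then $h(u)>h(v)$ and we are
done. By Lemma~\ref{lem-exist}, this covers the case $|X|=n$.

Suppose that $e$ is cyclic, so that $h(u)=h(v)$. Let $x\in A(u)$ attain the
minimum in~\eqref{eq-r}. By Lemma~\ref{lem-preserve}, $G$ has an arc $x\to y$
with $y\in A(v)$. We claim that
\begin{equation}\label{eq-step}
\tup{h(u),\sigma(x)}\cdot r_{u+x}(\sigma)\;>\;
\tup{h(v),\sigma'(y)}\cdot r_{v+y}(\sigma').
\end{equation}
If the arc is strict, this holds because $\sigma(x)>\sigma'(y)$. If it is
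non-strict, then $\sigma(x)\ge\sigma'(y)$. Moreover, since $x\notin X$ and
$y\notin Y$, adding the arc to the matching of $e$ gives an edge $u+x\to v+y$
labeled $G$. By induction $r_{u+x}(\sigma)>r_{v+y}(\sigma')$, and
\eqref{eq-step} holds again.

The left side of~\eqref{eq-step} is $r_u(\sigma)$. The right side is at least
$r_v(\sigma')$, because $y\in A(v)$.
\end{proof}

Every $G:f\to g$ in $\G$ labels an edge $(f,\emptyset)\to(g,\emptyset)$.
Consequently, \emph{the map $(f,\sigma)\mapsto r_{(f,\emptyset)}(\sigma)$ is a
ranking function for $\G$.}

\subsection{The size of the ranking function}

Part (1) of Theorem~\ref{thm-BL} is obtained by expanding the recursion.

\begin{thm}\label{thm-fof}
Let $\G$ be a strongly connected, fan-out free instance that satisfies SCT, and
let $B=m2^n$. One can effectively construct sets
$S_f\subseteq\widetilde V_f^B$, with $|S_f|\le n!$, such that
$\rho_f(\sigma)=\minval{\sigma}{S_f}$ is a ranking function for $\G$.
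\end{thm}

\begin{proof}
Let $S_f$ consist of all vectors $\tup{x_1,h(u_1),\dots,x_n,h(u_n)}$ where
\[
u_0=(f,\emptyset),\qquad x_i\in A(u_{i-1}),\qquad u_i=u_{i-1}+x_i
\qquad(1\le i\le n).
\]
Such a vector lies in $\widetilde V_f^B$ and is determined by the listing
$x_1,\dots,x_n$, so $|S_f|\le n!$. Attaching a fixed prefix commutes with
taking a lexicographic minimum. Expanding~\eqref{eq-r} therefore gives
\begin{equation}\label{eq-expand}
r_{(f,\emptyset)}(\sigma)=\tup{h(f,\emptyset)}\cdot\minval{\sigma}{S_f}.
\end{equation}
The nodes $(f,\emptyset)$ span a copy of the CFG, and no edge leaves this copy.
By strong connectivity $h(f,\emptyset)=0$ for all $f$, so the first entry can
be dropped.

It remains to compute the heights and the safe variables. The heights are
longest-path lengths in the acyclic graph of the strongly connected components
of $\D$. For the safe variables, form a graph on a sink $\bot$ and the pairs
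$(u,x)$, where $u=(f,X)$ and $x\in\Var(f)\setminus X$. For each cyclic edge
$e:u\to v$, link $(u,x)$ to $(v,\varphi_e(x))$, or to $\bot$ if $\varphi_e(x)$
is undefined. The walks from $u$ that use only cyclic edges are exactly the
prefixes of closed walks at $u$. Hence $x\in A(u)$ if and only if $\bot$ is
unreachable from $(u,x)$.
\end{proof}

\paragraph{Complexity.}
Each size-change graph has at most $n$ arcs, so it labels at most $2^n$ edges
of $\D$. Components and heights are found in linear time, and one backward
search from $\bot$ gives all the sets $A(u)$. The total is
$O((m+|\G|)\,n2^n)$ steps, counting an operation on a node index as one step.
The outcome is the system of Definition~\ref{def-r}, which has $m2^n$ equations
of at most $n$ terms each. Writing out the sets $S_f$ takes a further
$O(mn\cdot n!)$ steps, but is not needed in order to evaluate the function.

This is consistent with~\cite[Theorem~6.3]{BL09}, which gives instances with
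$n+1$ variables that need $n!$ vectors. That bound counts distinct vectors,
whereas~\eqref{eq-r} shares their common suffixes.

\subsection{When the CFG is not strongly connected}\label{sec-nsc}

Strong connectivity served only to drop the first entry of~\eqref{eq-expand}.
For an arbitrary CFG we keep this entry, which is less than $m$. The result is
the form given in~\cite[\S4.4]{BL09}.

\subsection{An example}

The program in the introduction has one flow-point, which we omit from the
notation. Its graphs are those of the example in~\cite[\S4.5]{BL09}:
\[
G_1=\{\xx\sarc\yy,\ \yy\sarc\yy\},\qquad
G_2=\{\xx\sarc\xx,\ \yy\narc\xx\}.
\]
The subset graph has two loops at $\emptyset$ and one other edge,
$\{\yy\}\to\{\xx\}$. So $h(\{\yy\})=1$ and the other heights are $0$. At each
node, all the variables outside the set are safe. We obtain
\[
\rho(\xx,\yy)=\min\bigl(\tup{\xx,0,\yy,0},\ \tup{\yy,1,\xx,0}\bigr).
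\]

\section{Fan-in Free SCT}\label{sec-fif}

Now let $\G$ be fan-in free and satisfy SCT. The graph $\D$ and the heights are
exactly as in Definition~\ref{def-D}. The difference is that size-change arcs
are followed backwards, and $\max$ replaces $\min$.

\begin{defi}
For an edge $e:(f,X)\to(g,Y)$ labeled $G$, let $\psi_e$ be the partial function
from $\Var(g)\setminus Y$ to $\Var(f)\setminus X$ given by reversing the arcs
of $G$ between these sets. For a finite walk $w$, let $\psi_w$ apply the
functions of its edges from last to first. For $u=(f,X)$, let $A'(u)$ be the
set of $x\in\Var(f)\setminus X$ such that $\psi_w(x)$ is defined for every
closed walk $w$ at $u$.
\end{defi}

\begin{lem}\label{lem-dual}
\leavevmode
\begin{enumerate}
\item Let $u=(f,X)$. If $X=\Var(f)$, then no cyclic edge leaves $u$. Otherwise,
$A'(u)\ne\emptyset$.
\item If $e:u\to v$ is a cyclic edge and $y\in A'(v)$, then $\psi_e(y)$ is
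defined and belongs to $A'(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Repeat a non-empty closed walk $w$ at $u$ forever, and mark variables as in
Lemma~\ref{lem-exist}. By fan-in freedom, an arc entering a marked variable is
a matching arc, so it is non-strict and comes from a marked variable. Hence an
infinitely descending thread meets no marked variable after its first strict
arc. It then crosses a whole copy of $w$, and $\psi_w$ is defined at the
variable where this crossing ends. This is impossible if $X=\Var(f)$.

Otherwise, choose a closed walk $w$ at $u$ for which the image $I$ of $\psi_w$
has the fewest elements; $I$ is non-empty. For any closed walk $w'$ at $u$, the
image of $\psi_{w'w}$ is $\psi_{w'}(I)$, so $\psi_{w'}$ is defined on all of
$I$. Thus $I\subseteq A'(u)$.

(2) Let $p$ be a walk from $v$ to $u$. For every closed walk $w$ at $u$, the
walk $pwe$ is closed at $v$, so $\psi_w(\psi_e(y))$ is defined.
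\end{proof}

\begin{thm}\label{thm-fif}
Let $\G$ be a strongly connected, fan-in free instance that satisfies SCT, and
let $B=m2^n$. One can effectively construct sets
$S_f\subseteq\widetilde V_f^B$, with $|S_f|\le n!$, such that
$\rho_f(\sigma)=\maxval{\sigma}{S_f}$ is a ranking function for $\G$.
\end{thm}

\begin{proof}
Define $r_u$ as in Definition~\ref{def-r}, replacing~\eqref{eq-r} by
\[
r_u(\sigma)\;=\;\max_{x\in A'(u)}\ \tup{h(u),\sigma(x)}\cdot r_{u+x}(\sigma).
\]
We check that Theorem~\ref{thm-descent} still holds, by the same induction. A
transient edge lowers the height, and by Lemma~\ref{lem-dual}(1) this covers
the base case. For a cyclic edge $e:u\to v$, let $y\in A'(v)$ attain the
maximum in $r_v(\sigma')$. By Lemma~\ref{lem-dual}(2), $G$ has an arc $x\to y$
with $x\in A'(u)$. This arc is either strict or extends the matching of $e$, so
\eqref{eq-step} follows as before. Now the right side of~\eqref{eq-step} equals
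$r_v(\sigma')$, and the left side is at most $r_u(\sigma)$.

Define $S_f$ as in Theorem~\ref{thm-fof}, with $A'$ in place of $A$. Then
$S_f\subseteq\widetilde V_f^B$, $|S_f|\le n!$, and
$r_{(f,\emptyset)}(\sigma)=\tup{h(f,\emptyset)}\cdot\maxval{\sigma}{S_f}$,
where the first entry is $0$ by strong connectivity.

To compute $A'$, link $(v,y)$ to $(u,\psi_e(y))$ for each cyclic edge
$e:u\to v$, or to $\bot$ if $\psi_e(y)$ is undefined. The walks into $v$ that
use only cyclic edges are the suffixes of closed walks at $v$. So $y\in A'(v)$
if and only if $\bot$ is unreachable from $(v,y)$.
\end{proof}

This proves part (2) of Theorem~\ref{thm-BL}, with $m2^n$ in place of $mn2^n$.
The complexity bounds and Section~\ref{sec-nsc} apply without change.

As an illustration, take the instance from the introduction of~\cite{BL09}:
\[
G_1=\{\yy\sarc\xx,\ \yy\sarc\yy\},\quad
G_2=\{\xx\sarc\xx,\ \xx\narc\yy\},\quad
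G_3=\{\yy\sarc\xx,\ \yy\narc\yy,\ \zz\sarc\zz\}.
\]
Besides the loops at $\emptyset$, the subset graph has an edge
$\{\xx\}\to\{\yy\}$ labeled $G_2$ and a loop at $\{\yy\}$ labeled $G_3$. The
only non-zero height is $h(\{\xx\})=1$. We find $A'(\emptyset)=\{\xx,\yy\}$,
$A'(\{\yy\})=\{\zz\}$ and $A'(\{\xx\})=\{\yy,\zz\}$, and therefore
\[
\rho(\xx,\yy,\zz)=\max\bigl(\tup{\yy,0,\zz,0,\xx,0},\
\tup{\xx,1,\yy,0,\zz,0},\ \tup{\xx,1,\zz,0,\yy,0}\bigr).
\]

\section{Conclusion}\label{sec-concl}

For fan-out free and fan-in free instances, a ranking function can be read off
one graph on sets of variables. Its heights give the constants, and its closed
walks determine which variable may come next. This yields the theorem of
Ben-Amram and Lee in full, together with the more efficient construction that
they asked for in their conclusion. Their lower bounds are separate results,
which we have not revisited.

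Two questions are left unanswered by this work.
\begin{itemize}
\item Does every instance that satisfies SCT have a ranking function given by a
recursion of size $m2^{O(n)}$? When fan-in and fan-out are both present, a
descending thread can leave the marked variables and return to them, and the
proof of Lemma~\ref{lem-exist} fails.
\item Can multiset-valued positions reduce the number of distinct vectors to
$2^{O(n)}$, as asked in~\cite{BL09}? Our recursion reaches this size by sharing
subexpressions, which does not settle that question.
\end{itemize}

\end{document}
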